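# A short proof of the genie-receiver converse for mismatched decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Somekh-Baruch proved single-letter upper bounds on the mismatch capacity and on the mismatched reliability function of a discrete memoryless channel. We give short proofs of both, including the uniform $O(\log n/n)$ error terms. We first show that the optimization defining her auxiliary channels reduces to one inequality for each pair of input letters and each auxiliary output. The capacity bound then follows from the central limit theorem and Fano's inequality, and the exponent bound from a double count. The same reduction shows that four of her bounds coincide, which answers a question in her paper.

## 1. The theorems and what is new

### Setting

Let $W$ be a channel from a finite alphabet $\mathcal X$ to a finite alphabet $\mathcal Y$, and let $w$ be its smallest positive entry. Fix a metric $q:\mathcal X\times\mathcal Y\to\mathbb R\cup\{-\infty\}$ and put $q(\mathbf x,\mathbf y)=\sum_i q(x_i,y_i)$. Logarithms are natural. Terms of probability zero are omitted from expectations, and $\inf\emptyset=\infty$.

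A code consists of equiprobable words $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n$. The decoder maximizes $q(\mathbf x_m,\mathbf y)$ and breaks ties uniformly. Its average error probability is $P_e$. The mismatch capacity $C_q(W)$ is the supremum of the rates at which $P_e\to0$ is possible. For an $n$-type $P$, let $e_n^q(R,P,W)$ be the largest value of $-\frac1n\log P_e$ over codes of composition $P$ with $M\ge e^{nR}$.

Fix a finite alphabet $\mathcal Z$. An input law $P$ and a two-output channel $V(y,z|x)$ define variables $(X,Y,Z)$ with law
$$p(x,y,z)=P(x)V(y,z|x).$$
A *test* consists of two further draws:

1. Draw $U$, with at most $|\mathcal X|^2|\mathcal Z|$ values, from any conditional law depending only on $(X,Z)$.
2. Draw $\tilde X$ afresh from the conditional law of $X$ given $(U,Z)$.

The class $\mathcal W_q(P)$ of [1] consists of the channels $V$ such that
$$\mathbb E\,q(\tilde X,Y)\ge \mathbb E\,q(X,Y)\quad\text{for every test.}\tag{1}$$
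Define
$$\overline C_q(W)=\sup_P\ \inf_{V\in\mathcal W_q(P):\ V_{Y|X}=W} I(X;Z),$$
$$E^q_{sp}(R,P,W)=\inf_{V\in\mathcal W_q(P):\ I(X;Z)\le R} D(V_{Y|X}\|W|P).$$

Throughout, $a=|\mathcal X|$, $b=|\mathcal Y|$, $c=|\mathcal Z|$ and $L=1+\log n$. We prove the two main theorems of [1].

**Theorem 1.** $C_q(W)\le\overline C_q(W)$.

**Theorem 2.** For every $n$, every $R$ and every $n$-type $P$,
$$e^q_n(R,P,W)\le E^q_{sp}(R-\alpha_n,P,W)+\beta_n,$$
where
$$\alpha_n=\frac{3acL+1}{n},\qquad \beta_n=\frac{(4a+5)abc\,L+(a+1)abc\log(1/w)+\log 4}{n}.$$

In [1], the two error terms have leading coefficients $3ac+1$ and $(5a+3)abc+ac$ in front of $\log n/n$. Ours are smaller whenever $a\ge2$.

### Previous work

Asadi Kangarshahi and Guillén i Fàbregas [3] bounded $C_q(W)$ by relating mismatched errors on $W$ to errors on an auxiliary channel. They later obtained a sphere-packing exponent [5]. Somekh-Baruch [4] introduced the multicast formulation with an auxiliary receiver. Her Theorems 1 and 2 in [1] are at least as tight as these earlier bounds.

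The proofs in [1] are the simplest I know of for these two theorems. They use a genie that supplies a list of codewords, and they rest on ten lemmas and a claim, with six appendices. The tools include Plotkin's counting argument, Carathéodory's theorem, a Krein–Milman decomposition into types, a perturbation of the auxiliary channel, and a reverse Pinsker inequality.

A sequel [6] gives an exponent that is asymptotically at least as tight for "balanced" channel–metric pairs. It adds a Ramsey-type argument to the genie method, and its main theorem has a fixed slack $\epsilon$ for large $n$. We do not reprove that bound.

### What is new

The two bounds are Somekh-Baruch's. The contributions here are the following.

- **A pair inequality replaces condition (1).** A single test, which merges two input letters, extracts all the information in (1). This removes the Plotkin and Carathéodory arguments. The inequality involves only $p(y|x,z)$ and the support of $p(x,z)$, so we also never need to find a type inside $\mathcal W_q(P)$.
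- **Theorem 1 is proved without types or lists.** For an arbitrary code, we define a decoder for the $Z$-output whose error probability is at most a constant times $P_e$.
- **Theorem 2 is proved by one double count.** There are no pairwise exponents to optimize, and no auxiliary channel to perturb.
- **Four classes of auxiliary channels in [1] are equal** (Section 5).

Several ideas are retained from earlier work. Adding the two directions of a pairwise comparison is from [1]. For binary inputs and the two "symmetric" classes, the pair inequality appears in [1, Lemma 1]. Comparing with an auxiliary decoder follows [3, 4]. The central limit step is due to Csiszár and Narayan [2, Lemma 3], who used it to characterize when $C_q(W)>0$; we include its proof.

The only results we use without proof are elementary properties of entropy and mutual information, Fano's inequality, the central limit theorem, and the standard bound on the size of a type class.

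## 2. All but one of the codewords have a rival

Call $(m,\mathbf y)$ *bad* if $q(\mathbf x_k,\mathbf y)\ge q(\mathbf x_m,\mathbf y)$ for some $k\ne m$. On a bad pair the decoder errs with probability at least $1/2$. Hence
$$P_e\ge\frac1{2M}\sum_{(m,\mathbf y)\text{ bad}}W^n(\mathbf y|\mathbf x_m).\tag{2}$$

In the rest of this section, assume $V\in\mathcal W_q(P)$ and $\mathbb E\,q(X,Y)>-\infty$. For $p(x,z)>0$, define the mean advantage of $x'$ over $x$ by
$$\delta_z(x,x')=\mathbb E\big[q(x',Y)-q(x,Y)\,\big|\,X=x,\ Z=z\big]\in[-\infty,\infty).$$

**Lemma 1.** If $p(x,z)>0$ and $p(x',z)>0$, then
$$\delta_z(x,x')+\delta_z(x',x)\ge0.\tag{3}$$
In particular, both terms are finite.

*Proof.* The case $x=x'$ is trivial. Otherwise, use the test in which $U=X$, except that $U=x$ when $(X,Z)=(x',z)$. Then $\tilde X=X$ unless $(X,\tilde X,Z)$ equals $(x,x',z)$ or $(x',x,z)$. Each of these two outcomes has probability
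$$\theta=\frac{p(x,z)\,p(x',z)}{p(x,z)+p(x',z)}>0.$$
So (1) reads $\theta\,[\delta_z(x,x')+\delta_z(x',x)]\ge0$. ∎

Fix a code. Say that a message $m$ *fits* $\mathbf z\in\mathcal Z^n$ if $p(x_{m,i},z_i)>0$ for all $i$. In that case, a *rival* for $(m,\mathbf z)$ is a message $k\ne m$ that also fits $\mathbf z$ and satisfies
$$\sum_{i=1}^n\delta_{z_i}(x_{m,i},x_{k,i})\ge0.\tag{4}$$

**Lemma 2.** Among the messages that fit a given $\mathbf z$, at most one has no rival.

*Proof.* Suppose $m\neq k$ both fit $\mathbf z$. Summing (3) over the coordinates shows that (4) holds either as written or with $m$ and $k$ exchanged. ∎

## 3. Proof of Theorem 1

Take codes of rate at least $R>0$ with $P_e\to0$. We must show that $R\le\overline C_q(W)$.

**Choice of the input law.** Call a letter $x$ *usable* if $q(x,y)>-\infty$ whenever $W(y|x)>0$. A codeword containing any other letter has score $-\infty$ with probability at least $w$, so its error probability is at least $w/2$. Such codewords therefore form a vanishing fraction of the code. Delete them. This preserves the asymptotic rate and cannot increase the error probability of a remaining codeword.

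Let $P_n$ be the law of a uniformly chosen letter of a uniformly chosen codeword. Pass to a subsequence along which $P_n\to P_\infty$. Fix $0<\eta<1$ and put
$$P=(1-\eta)P_\infty+\eta Q,$$
where $Q$ is uniform on the usable letters. Take any $V\in\mathcal W_q(P)$ with $V_{Y|X}=W$. Then $\mathbb E\,q(X,Y)$ is finite, so Section 2 applies.

**A decoder for $\mathbf Z$.** Send a uniform message $J$ through $V^n$, with outputs $(\mathbf Y,\mathbf Z)$. Since $P$ is positive on every usable letter, $J$ fits $\mathbf Z$ almost surely. Let $\varphi(\mathbf z)$ be the message that fits $\mathbf z$ and has no rival, or an arbitrary message if there is none. This is well defined by Lemma 2.

Condition on $(J,\mathbf Z)=(m,\mathbf z)$ with $\varphi(\mathbf z)\ne m$, and let $k$ be a rival. The $Y_i$ are now independent with laws $p(\cdot|x_{m,i},z_i)$. By (4), the sum
$$S=\sum_i\big[q(x_{k,i},Y_i)-q(x_{m,i},Y_i)\big]$$
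has nonnegative mean. Group its terms by the value of $(x_{m,i},x_{k,i},z_i)$. There are at most $a^2c$ groups. Within each group the terms are bounded and i.i.d., with a law from a fixed finite list.

For each such law, consider the probability that a sum of $\ell$ independent copies is at least its mean. This probability is positive for every $\ell$. It equals $1$ if the law is a point mass, and otherwise it tends to $1/2$ by the central limit theorem. It is therefore at least some $\gamma>0$ that depends only on $V$ and $q$.

The groups are independent, so $S\ge0$ with conditional probability at least $\gamma^{a^2c}$. By (2),
$$P_e\ \ge\ \tfrac12\,\gamma^{a^2c}\,\Pr[\varphi(\mathbf Z)\ne J].$$

**Fano's inequality.** It follows that $\Pr[\varphi(\mathbf Z)\neq J]\to0$. Let $F(P')$ be the mutual information across $V_{Z|X}$ under the input law $P'$. The function $F$ is continuous, concave and nonnegative. Fano's inequality, memorylessness and concavity give
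$$(1-o(1))\log M\le\log2+I(J;\mathbf Z)\le\log 2+nF(P_n).$$
Hence $R\le F(P_\infty)$, and concavity gives $(1-\eta)R\le F(P)=I(X;Z)$. Taking the infimum over $V$ yields $(1-\eta)R\le\overline C_q(W)$. Let $\eta\to0$. ∎

## 4. Proof of Theorem 2

### Three elementary facts about types

Consider nonnegative arrays $A(s,t)$ with $d$ cells and total $n$. Write $A(s)$ for the row sums and $f(u)=u\log u$, with $f(0)=0$. Put
$$h(A)=\sum_s f(A(s))-\sum_{s,t}f(A(s,t)).$$
This is $n$ times the conditional entropy of the column given the row, under the law $A/n$.

**Size** [7, Lemma 2.5]. Suppose $A$ is an integer array and the word $\mathbf s$ has letter counts $A(s)$. The number of words $\mathbf t$ such that $(\mathbf s,\mathbf t)$ has joint counts $A$ lies between $(n+1)^{-d}e^{h(A)}$ and $e^{h(A)}$. Note that $n+1\le e^L$.

**Continuity.** Suppose $A$ and $A'$ differ by at most an integer $r$ in each cell. Then $|h(A)-h(A')|\le 2rdL$. If their row sums agree, the bound is $rdL$. Both bounds hold because $f$ changes by at most $L$ between points of $[0,n]$ at distance at most $1$.

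**Rounding.** Suppose the row sums of $A$ are the letter counts of $\mathbf s$, and let $g$ be any real function on the support of $A$. We can round each entry up or down to obtain an integer array $N$ with the same row sums and
$$\sum N g\ge\sum A g.\tag{5}$$
Indeed, the fractional parts in a row add up to an integer $j$. Round up the $j$ non-integer entries of that row with the largest $g$, and round the others down. Zero entries stay zero. By the size and continuity bounds,
$$\#\{\mathbf t:(\mathbf s,\mathbf t)\text{ has counts }N\}\ \ge\ e^{h(A)-2dL}.\tag{6}$$

### The double count

Fix a code of composition $P$ with $M\ge e^{nR}$. Fix $V\in\mathcal W_q(P)$ with $I(X;Z)\le R-\alpha_n$, so that
$$\log M\ge nI(X;Z)+3acL+1.\tag{7}$$
Put $D=D(V_{Y|X}\|W|P)$. We must show that $P_e\ge e^{-n(D+\beta_n)}$.

We may assume $D<\infty$, so $W(y|x)\ge w$ whenever $p(x,y)>0$. Assume also that $\mathbb E\,q(X,Y)>-\infty$; the other case is treated at the end. We construct many triples $(m,\mathbf z,\mathbf y)$ with $(m,\mathbf y)$ bad, and then forget $\mathbf z$.

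**Step 1: choose $(m,\mathbf z)$.** Round the array $np(x,z)$, with rows indexed by $x$, to $N(x,z)$. Consider the pairs $(m,\mathbf z)$ for which $(\mathbf x_m,\mathbf z)$ has counts $N$. In each of them, $m$ fits $\mathbf z$. By (6), their number is at least
$$K_1=M\,e^{nH(Z|X)-2acL}.$$

All these words $\mathbf z$ have the same letter counts, which are within $a$ of $np(z)$. So the number of different words $\mathbf z$ is at most $e^{nH(Z)+acL}$. By (7), this is at most $K_1/2$. By Lemma 2, each $\mathbf z$ lies in at most one pair without a rival. Thus at least $K_1/2$ pairs have a rival.

**Step 2: choose $\mathbf y$.** For each of these pairs, fix a rival $k$. Let $B(x,x',z)$ be the joint counts of $\mathbf s=(\mathbf x_m,\mathbf x_k,\mathbf z)$. Apply rounding, with rows indexed by $(x,x',z)$, to
$$A=B(x,x',z)\,p(y|x,z),\qquad g=q(x',y)-q(x,y).$$
The function $g$ is finite on the support of $A$ by Lemma 1, and $\sum Ag\ge0$ by (4). By (5), every $\mathbf y$ with the rounded counts satisfies $q(\mathbf x_k,\mathbf y)\ge q(\mathbf x_m,\mathbf y)$. So $(m,\mathbf y)$ is bad.

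Moreover,
$$h(A)=\sum_{x,z}N(x,z)H(Y|X=x,Z=z)\ge nH(Y|X,Z)-ac\log b.$$
By (6), the number of these words $\mathbf y$ is at least
$$K_2=e^{nH(Y|X,Z)-ac\log b-2a^2bcL}.$$

**Step 3: forget $\mathbf z$.** We have constructed at least $K_1K_2/2$ triples. In each of them, the count of $(x,y,z)$ in $(\mathbf x_m,\mathbf y,\mathbf z)$ is a sum of $a$ rounded entries, one for each $x'$. It is therefore within $a$ of $N(x,z)p(y|x,z)$, and hence within $a+1$ of $np(x,y,z)$. It is zero if $p(x,y,z)=0$. This has two consequences.

First, there are at most $e^{abcL}$ arrays of counts. By the size and continuity bounds, a given $(m,\mathbf y)$ therefore occurs in at most
$$K_3=e^{nH(Z|X,Y)+(2a+3)abcL}$$
triples.

Second, since $-\mathbb E\log W(Y|X)=H(Y|X)+D$, every triple satisfies
$$W^n(\mathbf y|\mathbf x_m)\ge w^{(a+1)abc}\,e^{-n[H(Y|X)+D]}.\tag{8}$$

So at least $K_1K_2/(2K_3)$ distinct bad pairs satisfy (8). Substitute this into (2). The entropies cancel by the chain rule
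$$H(Z|X)+H(Y|X,Z)=H(Y|X)+H(Z|X,Y),$$
and we obtain
$$P_e\ge\tfrac14\,w^{(a+1)abc}\exp\!\big(-nD-(4a+3)abcL-2acL-ac\log b\big).$$
Since $L\ge1$ and $2+\log b\le2b$, we have $2acL+ac\log b\le 2abcL$. Hence $P_e\ge e^{-n(D+\beta_n)}$.

**The remaining case.** Suppose $q(x_0,y_0)=-\infty$ and $p(x_0,y_0)>0$. Round $np(x,y)$, taking $g$ to be the indicator of $(x_0,y_0)$. By (5), that cell stays positive. By (6), each message $m$ has at least $e^{nH(Y|X)-2abL}$ outputs $\mathbf y$ with the rounded counts, and they all satisfy (8).

Each such $(m,\mathbf y)$ is bad, because $q(\mathbf x_m,\mathbf y)=-\infty$ and $M\ge2$ by (7). So (2) again gives $P_e\ge e^{-n(D+\beta_n)}$. ∎

## 5. Four of the bounds coincide

This section is not needed for the proofs above. Let $q$ be real-valued. Three further classes are introduced in [1] as possibly smaller substitutes for $\mathcal W_q(P)$. Each requires
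$$\sum_{x,x',z}\mu(x,x',z)\,\delta_z(x,x')\ge0\tag{9}$$
for all laws $\mu$ in a certain family.

- For $\widetilde{\mathcal W}^{sym}_q(P)$, the family consists of all $\mu$ that are symmetric in $(x,x')$ and have $(x,z)$-marginal $p(x,z)$.
- For $\mathcal W_q^{sym}(P)$, these laws must also satisfy $\mu(x,x,z)\ge p(x,z)\,p(x|z)$.
- For $\widetilde{\mathcal W}_q(P)$, the family consists of the laws $v(x)v(x')\mathbf 1\{z=z_0\}$, where $p(z_0)>0$ and $v\ll p(\cdot|z_0)$.

Condition (1) also has the form (9), with $\mu$ the law of $(X,\tilde X,Z)$ in a test.

**Proposition 3.** Each of the four classes is exactly the set of channels $V$ that satisfy (3) whenever $p(x,z)>0$ and $p(x',z)>0$.

*Proof.* Every $\mu$ in the four families is symmetric in $(x,x')$ and is supported on such triples. So (3) implies (9).

Conversely, Lemma 1 gives (3) for $\mathcal W_q(P)$. The test used there has a symmetric law $\mu$ with marginal $p(x,z)$. Its variable $U=u(X,Z)$ is a function of $(X,Z)$, so for $p(x,z)>0$,
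$$\mu(x,x,z)=p(x,z)\,\Pr[X=x\mid U=u(x,z),Z=z]\ge p(x,z)\,p(x|z).$$
This $\mu$ thus belongs to both symmetric families, and it gives (3) for those classes too. For $\widetilde{\mathcal W}_q(P)$, take $v$ uniform on $\{x,x'\}$. ∎

In the notation of [1], it follows that
$$\overline C_q(W)=C_q^{sym}(W)=\widetilde C_q^{sym}(W)=\widetilde C_q(W),$$
and the four corresponding exponents are equal as well. The concluding section of [1] asks whether $\overline C_q(W)$ can be strictly smaller than $C_q^{sym}(W)$. For real-valued metrics, it cannot. Membership in $\mathcal W_q(P)$ depends on $P$ only through its support, and it can be decided by checking at most $c\binom a2$ inequalities.
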